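\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Bernstein--Nikolskii inequalities]{Bernstein--Nikolskii inequalities:\\ asymptotically sharp and exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the sharp constant in the inequality $\norm{T^{(s)}}_q\le C\norm{T}_p$, $0<p<q\le\infty$, for trigonometric polynomials of degree $n$, as $n+s\to\infty$ in any manner. We do the same for entire functions of exponential type as $s\to\infty$. For $q<\infty$ we also show that, apart from finitely many pairs $(n,s)$, the polynomial $\cos nx$ is extremal if and only if $(1-1/n)^{2s}\le p/q$.
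\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation and Preliminaries}
We write $\norm{f}_p$ for the quasinorm of $L_p(\R)$. For periodic functions we use the \emph{normalized} quasinorm
\[
\norm{f}_p^*:=\Big(\frac1{2\pi}\int_{-\pi}^{\pi}|f(x)|^p\,dx\Big)^{1/p}.
\]
The exponents $0<p<q\le\infty$ are fixed throughout, and
\[
\alpha:=\frac1p-\frac1q,\qquad r:=\frac{2q}p,\qquad \kappa:=\min\{1,q\},\qquad \gamma_p:=\norm{\cos}_p^*.
\]
Unless stated otherwise, the constants $C$ and those implied by $O$, $\lesssim$, $\asymp$ depend only on $p$ and $q$. The symbol $\TT_n$ stands for the complex trigonometric polynomials of degree at most $n$, and $E_{\sigma,p}$ for the entire functions of exponential type at most $\sigma$ that belong to $L_p(\R)$.

Let $H_p$ be the space of functions $F(z)=\sum_{j\ge0}\widehat F(j)e^{ijz}$, $\im z>0$, that belong to the Hardy space of the unit disc in the variable $e^{iz}$. Let $H_p(\mathbb C_+)$ be the Hardy space of the upper half-plane. Standard facts about these spaces can be found in \cite{D}. Put $F_t(z):=F(z+it)$ and
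\[
\Lambda(t)=\Lambda_{p,q}(t):=\sup_{F\in H_p}\frac{\norm{F_t}_q^*}{\norm{F}_p^*},\qquad
\lambda=\lambda_{p,q}:=\sup_{G\in H_p(\mathbb C_+)}\frac{\norm{G_1}_q}{\norm{G}_p}.
\]
Removing inner factors and taking powers gives
\begin{equation}\label{power}
\Lambda_{p,q}=\Lambda_{2,r}^{2/p},\qquad \lambda_{p,q}=\lambda_{2,r}^{2/p}.
\end{equation}
Hence the reproducing kernels of $H_2$ and $H_2(\mathbb C_+)$ yield
\begin{equation}\label{qinf}
\Lambda_{p,\infty}(t)=(1-e^{-2t})^{-1/p},\qquad \lambda_{p,\infty}=(4\pi)^{-1/p}.
\end{equation}

We rely on two classical theorems. The first is Weissler's inequality \cite{W}: for $q<\infty$,
\begin{equation}\label{weis}
\Lambda(t)=1\quad\text{if and only if}\quad t\ge t_0:=\tfrac12\log(q/p).
\end{equation}
The second is due to Zygmund \cite[Ch.~X]{Z} for $p\ge1$ and to Arestov \cite{A} for all $p>0$ (see also \cite{GL}): for real $T\in\TT_n$ and $\theta\in\R$,
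\begin{equation}\label{arest}
\norm{T\cos\theta+n^{-1}T'\sin\theta}_p^*\le\norm{T}_p^*.
\end{equation}

\subsection{Bernstein--Nikolskii Inequalities}
The sharp constants under study are
\[
\CC_{n,s}:=\sup_{T\in\TT_n}\frac{\norm{T^{(s)}}_q^*}{\norm{T}_p^*},\qquad
\LL_s:=\sup_{f\in E_{1,p}}\frac{\norm{f^{(s)}}_q}{\norm{f}_p}.
\]
By scaling, the constant for $E_{\sigma,p}$ is $\sigma^{s+\alpha}\LL_s$. The estimate $\CC_{n,s}\lesssim n^{s+\alpha}$, $s\ge0$, is classical. Ganzburg, Saucedo, and Tikhonov \cite[Theorems 1.1 and 1.2]{GST} found the order in both parameters:
\begin{equation}\label{gst}
\CC_{n,s}\asymp n^s\big(1+(n/s)^\alpha\big),\qquad \LL_s\asymp s^{-\alpha},\qquad n,s\in\N.
\end{equation}

Ganzburg and Tikhonov \cite[Theorem 1.4]{GT} proved that, in our normalization,
\begin{equation}\label{gt}
(2\pi)^\alpha\LL_s\le\liminf_{n\to\infty}n^{-s-\alpha}\CC_{n,s},\qquad s=0,1,\ldots.
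\end{equation}
For $q=\infty$ the limit exists and equality holds; see Levin and Lubinsky \cite{LL} for $s=0$, \cite{GT} for all $s$, and \cite{GM} for refinements. For $q<\infty$ this was not known \cite{G}, and the asymptotics as $n\to\infty$ is raised as an open problem in \cite[Sect.~1.2]{GST}.

Exact results are rare when $p<q$; see the survey \cite{G}. The case $(p,q)=(2,\infty)$ is elementary. For $(1,\infty)$ there are implicit descriptions of the constant, e.g., \cite{SG} for polynomials and \cite{BORS} for $\LL_0$. The polynomial $\cos nx$ is known to be extremal for $q=p$ \cite{A} and for $q<p=\infty$ (see \cite{AG}).

In this paper, we replace the order estimates \eqref{gst} by asymptotic equalities, settle the limit problem, and find $\CC_{n,s}$ exactly for $q<\infty$ when $s/n$ is above a critical value.

\subsection{Main Results}
\begin{theorem}\label{T1}
Let $0<p<q\le\infty$. Uniformly in $n,s\in\N$,
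\begin{equation}\label{main}
\CC_{n,s}=\frac{\gamma_q}{\gamma_p}\,n^s\,\Lambda(s/n)\big(1+O(1/s)\big).
\end{equation}
In particular, for $q=\infty$ the main term is $\gamma_p^{-1}n^s(1-e^{-2s/n})^{-1/p}$.
\end{theorem}

\begin{theorem}\label{T2}
Let $0<p<q\le\infty$. Then
\begin{itemize}
\item[(a)] $\lim_{n\to\infty}n^{-s-\alpha}\CC_{n,s}=(2\pi)^\alpha\LL_s$ for every $s=0,1,\ldots$;
\item[(b)] $\LL_s=(\gamma_q/\gamma_p)\,\lambda\,s^{-\alpha}\big(1+O(1/s)\big)$ for $s\in\N$.
\end{itemize}
In particular, for $q=\infty$ the main term in {\rm(b)} is $\gamma_p^{-1}(4\pi s)^{-1/p}$.
\end{theorem}

One formula then covers all regimes.

\begin{corollary}\label{C3}
If $n,s\in\N$ and $n+s\to\infty$, then
\[
\CC_{n,s}=(1+o(1))\,\lambda^{-1}s^\alpha\LL_s\,n^s\Lambda(s/n).
\]
\end{corollary}

The next theorem shows that for $q<\infty$ and $s\ge t_0n$ the remainder in \eqref{main} vanishes, with finitely many exceptions. It also locates the exact threshold.

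\begin{theorem}\label{T4}
Let $0<p<q<\infty$ and $n,s\in\N$.
\begin{itemize}
\item[(a)] If $(1-1/n)^{2s}>p/q$, then $\CC_{n,s}>n^s\gamma_q/\gamma_p$.
\item[(b)] For all but finitely many pairs $(n,s)$ with $(1-1/n)^{2s}\le p/q$,
\[
\CC_{n,s}=n^s\,\frac{\norm{\cos}_q^*}{\norm{\cos}_p^*}.
\]
\end{itemize}
\end{theorem}

For $p\le2$ and $q=\infty$, the main term in Theorem \ref{T2}(b) is an upper bound for every $s$.

\begin{theorem}\label{T5}
Let $0<p\le2$, $q=\infty$, and $n,s\in\N$. Then
\[
\CC_{n,s}\le\frac{n^s}{\gamma_p\big(1-(1-1/n)^{2s-1}\big)^{1/p}},\qquad
\LL_s\le\frac1{\gamma_p(4\pi s)^{1/p}}.
\]
Moreover, $\sup_s s^{1/p}\LL_s=\gamma_p^{-1}(4\pi)^{-1/p}$. For example, $\norm{f^{(s)}}_\infty\le\norm f_1/(8s)$ for $f\in E_{1,1}$, and $8$ cannot be replaced by a larger number.
\end{theorem}

\begin{remark}
The remainder $O(1/s)$ in Theorems \ref{T1} and \ref{T2} cannot be improved in general, since $\LL_s=(\pi(2s+1))^{-1/2}$ for $(p,q)=(2,\infty)$. Exceptional pairs in Theorem \ref{T4}(b) do occur for some $p$ and $q$; see Section \ref{S6}.
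\end{remark}

The proofs are based on the following observation. At the edge $k=-n+j$ of the spectrum, $n^{-s}(d/dx)^s$ acts, up to a phase, as the multiplier $(1-j/n)^s$. This is close to the multiplier $e^{-js/n}$ of the shift $F\mapsto F_{s/n}$. Inequality \eqref{arest} lets us pass from $T$ to a function in $H_p$ with the right constant, even for $p<1$.

Sections \ref{S2} and \ref{S3} contain the lower and upper bounds. Section \ref{S4} treats polynomials close to $\cos nx$. The theorems are proved in Section \ref{S5}, and Section \ref{S6} discusses their limitations. The required facts on Hardy spaces are proved in the Appendix.

\section{Lower Bound in Theorem \ref{T1}}\label{S2}
Given $n$ and $s$, we always write $t:=s/n$. For $\nu\in\{0,1/2\}$, put
\[
\mu_\nu(\xi):=\frac{(1-\xi)^s}{1-\nu\xi}\quad(0\le\xi<1),\qquad \mu_\nu(\xi):=0\quad(\xi\ge1),
\]
and $M_\nu F(x):=\sum_j\mu_\nu(j/n)\widehat F(j)e^{ijx}$. Both bounds in Theorem \ref{T1} use the next result, which is proved in the Appendix.

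\begin{proposition}\label{key}
There is $s_0=s_0(p,q)$ with the following property. Let $s\ge s_0$, $n\in\N$, $\theta\in\R$, $F\in H_p$, and $U(x):=\re\big(e^{i(\theta-nx)}M_\nu F(x)\big)$. Then
\begin{itemize}
\item[(a)] $\norm U_q^*\le(1+C/s)\,\gamma_q\Lambda(t)\norm F_p^*$;
\item[(b)] if $F$ has no zeros, then
$(\norm U_q^*)^\kappa\ge(\gamma_q\norm{F_t}_q^*)^\kappa-Cs^{-1}(\Lambda(t)\norm F_p^*)^\kappa$.
\end{itemize}
\end{proposition}

We first show that an extremal function for $\Lambda(t)$ can be smoothed at a small cost.

\begin{lemma}\label{smooth}
Let $y:=t/(2\sqrt s)$. There is $G\in H_p$ without zeros such that
\[
\norm G_p^*=1,\qquad \norm{G_y}_p^*\gtrsim1,\qquad
\norm{G_{t+y}}_q^*\ge(1-C/s)\Lambda(t)\norm{G_y}_p^*.
\]
\end{lemma}

\begin{proof}
Let $N:=\Lambda_{2,r}$. The map $g\mapsto g_t$ is compact from $H_2$ to $H_r$. So there is $g$ with $\norm g_2^*=1$ and $\norm{g_t}_r^*=N(t)$, and we may take $g$ outer.

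Let $\ell$ be a functional of norm one on $H_r$ with $\ell(g_t)=N(t)$. The functional $v\mapsto\ell(v_t)$ on $H_2$ attains its norm $N(t)$ at $g$. Therefore $\ell(v_t)=N(t)\langle v,g\rangle$, and
\[
N(t)|\langle v,g\rangle|\le\norm{v_t}_r^*\le N(t/2)\norm{v_{t/2}}_2^*.
\]
Take $v=\sum_{j\le J}e^{jt}\widehat g(j)e^{ijz}$ and let $J\to\infty$. With Lemma \ref{maj}(d), this gives
\[
\sum_je^{jt}|\widehat g(j)|^2\le\big(N(t/2)/N(t)\big)^2\lesssim1.
\]
In particular, $g_{-y}\in H_2$ and $\norm{g_{-y}}_2^*\lesssim1$. Since $\cosh(u/\sqrt s)-1\le(\cosh u-1)/s$, we also have
\[
1\le\big(\norm{g_y}_2^*\norm{g_{-y}}_2^*\big)^2=\sum_{j,k}|\widehat g(j)|^2|\widehat g(k)|^2\cosh\big(2y(j-k)\big)\le1+C/s.
\]
Hence $\norm{g_y}_2^*\gtrsim1$. By Hardy's convexity theorem,
\[
N(t)^2\le\norm{g_{t+y}}_r^*\norm{g_{t-y}}_r^*\le\norm{g_{t+y}}_r^*\,N(t)\norm{g_{-y}}_2^*.
\]
Thus $\norm{g_{t+y}}_r^*\ge(1-C/s)N(t)\norm{g_y}_2^*$. By \eqref{power}, the function $G:=g^{2/p}$ is as required.
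\end{proof}

\begin{lemma}\label{lower}
For $n,s\in\N$, $\ \CC_{n,s}\ge(1-C/s)(\gamma_q/\gamma_p)n^s\Lambda(t)$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large. Take $G$ and $y$ from Lemma \ref{smooth} and put $F:=G_y$. Fix a smooth $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and let $A(z):=\sum_j\chi(j/n)\widehat F(j)e^{ijz}$. Since $ny=\sqrt s/2$,
\[
F(x)-A(x)=\sum_jm(jy)e^{-jy/2}\widehat G(j)e^{ijx},\qquad m(u):=\big(1-\chi(2u/\sqrt s)\big)e^{-u/2}.
\]
The function $m$ vanishes for $u\le\sqrt s/4$. So parts (a) and (c) of Lemma \ref{maj}, with $y$ in place of $t$, give
\begin{equation}\label{trunc}
\norm{F-A}_p^*\lesssim e^{-\sqrt s/16}\lesssim e^{-\sqrt s/16}\norm F_p^*.
\end{equation}

Consider $T(x):=\re(e^{i(\theta-nx)}A(x))\in\TT_n$. The mean of $(\norm T_p^*)^p$ over $\theta$ equals $(\gamma_p\norm A_p^*)^p$. Hence, for some $\theta$,
\[
\norm T_p^*\le\gamma_p\norm A_p^*\le(1+C/s)\gamma_p\norm F_p^*.
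\]
Next, $n^{-s}T^{(s)}=\re\big((-i)^se^{i(\theta-nx)}(M_0F-M_0(F-A))\big)$. Apply Proposition \ref{key}(b) to $F$ and Proposition \ref{key}(a) to $F-A$. By Lemma \ref{smooth} and \eqref{trunc},
\[
n^{-s}\norm{T^{(s)}}_q^*\ge(1-C/s)\gamma_q\Lambda(t)\norm F_p^*.\qedhere
\]
\end{proof}

\section{Upper Bounds in Theorems \ref{T1} and \ref{T2}}\label{S3}

\subsection{The case of large $s$}
The first lemma uses the familiar averaging argument of Marcinkiewicz and Zygmund.

\begin{lemma}\label{real}
The supremum defining $\CC_{n,s}$ may be restricted to real polynomials.
\end{lemma}

\begin{proof}
Let $\CC'$ be the supremum over real polynomials, let $T\in\TT_n$, and put $S_\theta:=\re(e^{i\theta}T)$. If $q=\infty$, choose $\theta$ with $\norm{S_\theta^{(s)}}_\infty^*=\norm{T^{(s)}}_\infty^*$. If $q<\infty$, take the $L_q$-mean over $\theta$ in $\norm{S_\theta^{(s)}}_q^*\le\CC'\norm{S_\theta}_p^*$. Minkowski's integral inequality with exponent $q/p$ gives $\gamma_q\norm{T^{(s)}}_q^*\le\CC'\gamma_q\norm T_p^*$.
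\end{proof}

With a real polynomial $T=\sum_{|k|\le n}c_ke^{ikx}$ we associate the function
\begin{equation}\label{assoc}
F(z):=e^{inz}\Big(T(z)+\frac inT'(z)\Big)=\sum_{j=0}^{2n-1}\Big(2-\frac jn\Big)c_{j-n}e^{ijz}.
\end{equation}

\begin{lemma}\label{assocL}
For $s\in\N$,
\[
\gamma_p\norm F_p^*\le\norm T_p^*,\qquad n^{-s}T^{(s)}(x)=\re\big((-i)^se^{-inx}M_{1/2}F(x)\big).
\]
\end{lemma}

\begin{proof}
The left-hand side of \eqref{arest} is the quasinorm of $\re(e^{-i(\theta+nx)}F(x))$. Averaging its $p$th power over $\theta$ gives the inequality. The identity follows from $T^{(s)}=2\re\sum_{k<0}(ik)^sc_ke^{ikx}$ and \eqref{assoc}.
\end{proof}

These two lemmas and Proposition \ref{key}(a) imply the upper bound.

\begin{corollary}\label{upper}
For $n\in\N$ and $s\ge s_0$, $\ \CC_{n,s}\le(1+C/s)(\gamma_q/\gamma_p)n^s\Lambda(t)$.
\end{corollary}

\subsection{The case of fixed $s$}
As in \cite{GM}, we multiply a polynomial by a band-limited function. For $q<\infty$ this function has to be almost constant on a whole period.

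For every $\eps\in(0,1/2)$ there is a Schwartz function $\psi$, with spectrum in some interval $[-b,b]$, such that
\begin{equation}\label{psi}
|\psi|\ge1-\eps\ \text{ on }[\eps,2\pi-\eps],\qquad \sum_{k\in\Z}|\psi(x+2\pi k)|^p\le1+\eps\ \text{ on }\R.
\end{equation}
Indeed, take a smooth function with values in $[0,1]$ that is supported in $(0,2\pi)$ and equals $1$ on $[\eps,2\pi-\eps]$. Then approximate it in the Schwartz topology by functions with compact spectrum.

We also note, by averaging over shifts, that for $q<\infty$ any continuous periodic function has a translate $u$ with
\begin{equation}\label{shift}
\int_\eps^{2\pi-\eps}|u|^q\,dx\ge(1-\eps)\,2\pi(\norm u_q^*)^q.
\end{equation}

\begin{lemma}\label{limsup}
For $s=0,1,\ldots$, $\ \limsup_{n\to\infty}n^{-s-\alpha}\CC_{n,s}\le(2\pi)^\alpha\LL_s$.
\end{lemma}

\begin{proof}
Let $T\in\TT_n$ and $\norm T_p^*=1$. Translate $T$ so that \eqref{shift} holds for $u=T^{(s)}$; if $q=\infty$, so that $|T^{(s)}|$ is maximal at $\pi$. The function $f:=T\psi$ lies in $E_{n+b,p}$, and by \eqref{psi},
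\[
\norm f_p^p\le2\pi(1+\eps),\qquad \norm{T^{(s)}\psi}_q\ge(1-\eps)^{1+1/q}(2\pi)^{1/q}\norm{T^{(s)}}_q^*.
\]
Leibniz's rule, the bounds $\CC_{n,k}\lesssim n^{k+\alpha}$ for $k<s$, and the rapid decay of the derivatives of $\psi$ give
\[
\norm{f^{(s)}-T^{(s)}\psi}_q\lesssim_{s,\psi}n^{s-1+\alpha}.
\]
Now use $\norm{f^{(s)}}_q\le(n+b)^{s+\alpha}\LL_s\norm f_p$, take the supremum over $T$, and let first $n\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Properties of Polynomials Close to $\cos nx$}\label{S4}
In this section $q<\infty$. For a nonconstant real $T\in\TT_n$, put
\[
\Delta(T):=\log\frac{\norm T_p^*}{\gamma_p}-\log\frac{\norm{T^{(s)}}_q^*}{n^s\gamma_q}.
\]
By Lemma \ref{real}, $\cos nx$ is extremal if and only if $\Delta\ge0$ for all such $T$. We first study polynomials of the form
\begin{equation}\label{form}
T(x)=\re\big(e^{-inx}(1+a(x))\big),\qquad a(x)=\sum_{j=1}^na_je^{ijx},\quad a_n\in\R,
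\end{equation}
for which we write $\eps:=\sum_j|a_j|$ and $R:=|a_1|^4+\sum_{j\ge2}|a_j|^2$.

\begin{lemma}\label{exp}
Let $n\ge3$ and $0<p<\infty$. There is $\eps_0=\eps_0(p)>0$ such that the following holds.
\begin{itemize}
\item[(a)] If $\eps\le\eps_0$, then
\[
\log\frac{\norm T_p^*}{\gamma_p}=\frac p4\Big(|a_1|^2+\sum_{j=3}^{n-1}|a_j|^2+2a_n^2\Big)+Q_p(a_1^2,a_2)+O(\eps R),
\]
where $Q_p(w,\zeta):=\frac p4\big|\zeta+\frac{p-2}4w\big|^2-\frac{p^3}{32}|w|^2$.
\item[(b)] If $\eta\ge0$ and $\sum_j|a_j|e^{j\eta}\le\eps_0$, then
\[
(\norm T_p^*/\gamma_p)^p=(\norm{1+a}_p^*)^p+O(e^{-2n\eta}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $|\cos u|^p=\gamma_p^p\sum_{m\in\Z}b_me^{2imu}$. Here $b_0=1$, $b_{\pm1}=p/(p+2)$, and $|b_m|\le1$. The series converges absolutely, because $|\cos u|^p$ is H\"older continuous and of bounded variation \cite[Ch.~VI]{Z}. Let $\beta:=p/2$, and let $\langle\cdot\rangle$ denote the mean over a period. Since $T=|1+a|\cos(\arg(1+a)-nx)$,
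\begin{align*}
(\norm T_p^*/\gamma_p)^p&=\sum_mb_m\big\langle e^{-2imnx}(1+a)^{\beta+m}(1+\bar a)^{\beta-m}\big\rangle\\
&=\sum_{m}\sum_{k,l\ge0}b_m\binom{\beta+m}k\binom{\beta-m}l\big\langle e^{-2imnx}a^k\bar a^l\big\rangle.
\end{align*}
Call $d:=k+l$ the degree of a term. The last mean vanishes unless $2|m|\le d$. Since $|\binom xk|\le2^{|x|+k}$, the absolute values of the coefficients of the remaining terms of degree $d$ add up to at most $2^p(d+1)^24^d$.

The terms with $m=0$ sum to $(\norm{1+a}_p^*)^p$. For $m\ne0$, a product of coefficients contributes to the mean only if its indices add up to at least $2n$. So the mean is at most $e^{-2n\eta}(\sum_j|a_j|e^{j\eta})^d$ in modulus. This proves (b).

To prove (a), write $a=a_1e^{ix}+v$ and expand each $a^k\bar a^l$ into $2^d$ products. Note that $R=|a_1|^4+(\norm v_2^*)^2$. The mean of such a product, multiplied by $e^{-2imnx}$, is bounded by
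\begin{itemize}
\item $\eps^{d-2}R$, if at least two factors are $v$ or $\bar v$;
\item $\eps^{d-3}R$, if $d\ge3$ and exactly one factor is $v$ or $\bar v$;
\item $\eps^{d-4}R$, if $d\ge4$ and there is no such factor.
\end{itemize}
Hence, up to $O(\eps R)$, only the following products matter: those with $d\le2$, those with $d=3$ and at most one factor $v$ or $\bar v$, and those with $d=4$ and no such factor.

Since $n\ge3$, the only ones among these that contribute for $m\ne0$ are $v^2$ and $\bar v^2$. They give $2b_1\binom{\beta+1}2a_n^2=\beta^2a_n^2$. For $m=0$ we get
\[
1+\beta^2\sum_{j=1}^n|a_j|^2+2\beta\binom\beta2\re(a_1^2\bar a_2)+\binom\beta2^2|a_1|^4.
\]
Altogether,
\[
\Big(\frac{\norm T_p^*}{\gamma_p}\Big)^p=1+\beta^2\Big(|a_1|^2+\Big|a_2+\frac{p-2}4a_1^2\Big|^2+\sum_{j=3}^{n-1}|a_j|^2+2a_n^2\Big)+O(\eps R).
\]
Taking the logarithm adds $-\beta^4|a_1|^4/2+O(\eps R)$, and (a) follows.
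\end{proof}

Put $\rho_j:=(1-j/n)^s$. We call a sequence of pairs $(n,s)$ \emph{admissible} if it is of one of two types:
\begin{itemize}
\item[(I)] $n$ is fixed and $s\to\infty$;
\item[(II)] $n\to\infty$ and $s$ is the least positive integer with $\rho_1^2\le p/q$.
\end{itemize}
In case (II) we have $t=t_0+O(1/n)$, and both $\rho_1^2$ and $\rho_2$ tend to $p/q$.

\begin{corollary}\label{local}
{\rm(a)} If $\rho_1^2>p/q$, then $\Delta(T)<0$ for some $T$.

{\rm(b)} Suppose that $(n,s)$ runs through an admissible sequence and that $T$ has the form \eqref{form} with $\eps\to0$. Then eventually $\Delta(T)\ge0$.
\end{corollary}

\begin{proof}
A translate of $n^{-s}T^{(s)}$ has the form \eqref{form} with coefficients $\rho_ja_je^{ijh}$ for some $h\in\R$. The factors $e^{ijh}$ do not affect the expansion in Lemma \ref{exp}(a). Apply that expansion to $T(3x)$ with exponent $p$ and to its $s$th derivative with exponent $q$. For every $n\ge1$ we get
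\[
\Delta(T)=\frac14\sum_{j=1}^{n-1}(p-q\rho_j^2)|a_j|^2+\frac p2a_n^2+O\Big(\eps\sum_j|a_j|^2\Big).
\]
This proves (a), on taking $a=\eps e^{ix}$, and it proves (b) in case (I).

In case (II), apply Lemma \ref{exp}(a) to $T$ and $T^{(s)}$ themselves. Since $Q_q$ is a quadratic form,
\begin{align*}
\Delta(T)={}&\frac{p-q\rho_1^2}4|a_1|^2+\sum_{j=3}^{n-1}\frac{p-q\rho_j^2}4|a_j|^2+\frac p2a_n^2\\
&+\big(Q_p-(p/q)^2Q_q\big)(a_1^2,a_2)+o(1)R.
\end{align*}
The first term is nonnegative. For $j\ge3$ we have $\rho_j\le\rho_1^j$, so $p-q\rho_j^2\ge p(1-p^2/q^2)$. Finally, a direct computation gives
\[
\big(Q_p-(p/q)^2Q_q\big)(w,\zeta)=(q-p)\Big(\frac p{4q}\Big|\zeta-\frac w2\Big|^2+\frac{p^2}{64}|w|^2\Big),
\]
which is positive definite. Hence $\Delta(T)\ge(c-o(1))R$ with $c>0$.
\end{proof}

It remains to show that a polynomial which beats $\cos nx$ is close to it in the sense required above.

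\begin{proposition}\label{global}
Let $(n,s)$ run through an admissible sequence, and let $T\in\TT_n$ be real with $\Delta(T)<0$. Along a subsequence, suitable multiples of translates of $T$ have the form \eqref{form} with $\eps\to0$.
\end{proposition}

\begin{proof}
Let $F$ be given by \eqref{assoc}. After translating and scaling $T$, we have $\norm F_p^*=1$ and $\widehat F(0)\ge0$. By Lemma \ref{assocL},
\begin{equation}\label{beat}
\big\|\re\big((-i)^se^{-inx}M_{1/2}F\big)\big\|_q^*>\gamma_q.
\end{equation}
By \eqref{assoc}, it suffices to prove that
\begin{equation}\label{goal}
\widehat F(0)\to1,\qquad \sum_{j=1}^n|\widehat F(j)|\to0.
\end{equation}
Formula \eqref{qinf} and Cauchy's estimates give $|\widehat F(j)|\lesssim(1+j)^{1/p}$. So along a subsequence $F$ converges coefficientwise to some $F^\infty\in H_p$ with $\norm{F^\infty}_p^*\le1$.

In case (I), $M_{1/2}F\to\widehat{F^\infty}(0)$ uniformly, so $\widehat{F^\infty}(0)\ge1$ by \eqref{beat}. Then $\norm{F^\infty_{t_0}}_q^*\ge1$, and Lemma \ref{uniq} shows that $F^\infty=1$. This is \eqref{goal}. From now on we consider case (II).

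\emph{Step 1: $F$ is almost extremal in Weissler's inequality.} By \eqref{mult} and $t=t_0+O(1/n)$, for large $n$ we have
\begin{equation}\label{close}
|\mu_{1/2}(j/n)-e^{-jt_0}|\lesssim n^{-1}e^{-jt_0/3},
\end{equation}
and the left-hand side vanishes for $j=0$. Hence $M_{1/2}F\to F^\infty_{t_0}$ uniformly. Averaging over the fast oscillation, we see that the left-hand side of \eqref{beat} tends to $\gamma_q\norm{F^\infty_{t_0}}_q^*$. By Lemma \ref{uniq}, $F^\infty=1$.

Dominated convergence and \eqref{close} now give
\[
\norm{M_{1/2}F-F_{t_0}}_\infty^*=o(1/n),\qquad \sum_{j\ge1}\mu_{1/2}(j/n)|\widehat F(j)|e^{jt_0/4}\to0.
\]
By the second relation, Lemma \ref{exp}(b) applies to a multiple of a translate of $T^{(s)}$, with exponent $q$ and $\eta=t_0/4$. So \eqref{beat} gives $\norm{M_{1/2}F}_q^*\ge1-O(e^{-nt_0/2})$. Since $F_{t_0}\to1$ uniformly, the first relation yields
\begin{equation}\label{almost}
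\norm{F_{t_0}}_q^*\ge1-o(1/n).
\end{equation}

\emph{Step 2: the inner and outer factors.} Write $F=Ig^{2/p}$, where $I$ is inner, $g$ is outer, $\norm g_2^*=1$, and $\widehat I(0),\widehat g(0)>0$. Since $\widehat F(0)\to1$, we have $\widehat g(0)\to1$, and so $\norm{g-1}_2^*\to0$. Also,
\[
\norm{F_{t_0}}_q^*\le\norm{I_{t_0}}_\infty^*(\norm{g_{t_0}}_r^*)^{2/p},
\]
and both factors are at most $1$, the second by \eqref{weis}. By \eqref{almost}, both are $1-o(1/n)$. The Schwarz--Pick lemma gives $1-\widehat I(0)\lesssim1-\norm{I_{t_0}}_\infty^*$. Hence
\begin{equation}\label{inner}
(\norm{I-1}_2^*)^2=2\big(1-\widehat I(0)\big)=o(1/n).
\end{equation}

Let $\delta_J^2:=\sum_{j\ge J}|\widehat g(j)|^2$. Apply \eqref{weis} to the part of $g$ with frequencies below $J$, and the Cauchy--Schwarz inequality to the rest:
\[
1-o(1/n)\le\norm{g_{t_0}}_r^*\le(1-\delta_J^2)^{1/2}+Ce^{-Jt_0}\delta_J.
\]
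Thus $\delta_J\lesssim e^{-Jt_0}+o(n^{-1/2})$ uniformly in $J$.

Now fix $J:=\lceil t_0^{-1}\log n\rceil$ and put $h(z):=\sum_{j<J}\widehat g(j)e^{ijz}$. Then
\begin{equation}\label{outer}
\norm{g-h}_2^*=o(n^{-1/2}).
\end{equation}
Moreover, $h\to1$ in the Wiener algebra of absolutely convergent Fourier series. Indeed, each coefficient converges, and for every fixed $J_0$ the sum of $|\widehat g(j)|\le\delta_j$ over $J_0\le j<J$ is $O(e^{-J_0t_0}+Jn^{-1/2})$. Therefore $B:=h^{2/p}$ also tends to $1$ in the Wiener algebra.

\emph{Step 3: conclusion.} In the half-plane $\im z\ge1/n$ we have $|g-h|\lesssim\sqrt n\,\norm{g-h}_2^*=o(1)$. So there $g$ is uniformly close to $1$, the power $g^{2/p}$ is the principal one, and $|g^{2/p}-B|\lesssim|g-h|$. Write $F-B=(I-1)g^{2/p}+(g^{2/p}-B)$. By \eqref{inner} and \eqref{outer}, $\norm{(F-B)_{1/n}}_2^*=o(n^{-1/2})$. Consequently,
\[
\sum_{j=0}^n|\widehat F(j)-\widehat B(j)|\le e\sqrt{n+1}\,\norm{(F-B)_{1/n}}_2^*=o(1),
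\]
and \eqref{goal} follows.
\end{proof}

\section{Proofs of Theorems}\label{S5}
Theorem \ref{T1} follows from Lemma \ref{lower} and Corollary \ref{upper} when $s\ge s_0$. For $s<s_0$ it follows from \eqref{gst} and Lemma \ref{maj}(d).

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{C3}]
Part (a) is the combination of \eqref{gt} and Lemma \ref{limsup}. For (b), divide \eqref{main} by $n^{s+\alpha}$, let $n\to\infty$, and use (a) and Lemma \ref{limit}.

It suffices to check the corollary along sequences with $s\to\infty$ and along sequences with $s$ constant. In the first case it follows from Theorem \ref{T1} and (b). In the second it follows from (a) and Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Part (a) is Corollary \ref{local}(a). The polynomial $\cos nx$ shows that $\CC_{n,s}\ge n^s\gamma_q/\gamma_p$. Suppose that this inequality is strict for infinitely many pairs with $\rho_1^2\le p/q$.

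If some $n$ occurs infinitely often, these pairs contain a sequence of type (I). Otherwise $n$ is unbounded. By \eqref{arest} with exponent $q$ and $\theta=\pi/2$, the quantity $n^{-s}\CC_{n,s}$ does not increase with $s$. So we may replace each $s$ by the least value with $\rho_1^2\le p/q$ and obtain a sequence of type (II).

In both cases Lemma \ref{real} provides real polynomials with $\Delta(T)<0$ along an admissible sequence. Since $\Delta$ is invariant under translation and multiplication by constants, Proposition \ref{global} contradicts Corollary \ref{local}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
We use Kulikov's inequality \cite{K}, which is Carleman's inequality when $p=1$: for $0<p\le2$ and $F\in H_p$,
\[
\sum_{j\ge0}\frac{|\widehat F(j)|^2}{w_j}\le(\norm F_p^*)^2,\qquad w_j:=\binom{j+2/p-1}j.
\]
Since $(1-\xi/2)^2\ge1-\xi$, we have $\mu_{1/2}(\xi)^2\le(1-\xi)^{2s-1}$ on $[0,1]$. Lemmas \ref{real} and \ref{assocL} and the Cauchy--Schwarz inequality give
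\begin{equation}\label{kul}
\CC_{n,s}\le\gamma_p^{-1}n^s\Big(\sum_{j<n}w_j(1-j/n)^{2s-1}\Big)^{1/2}.
\end{equation}
The first bound follows, because $1-j/n\le(1-1/n)^j$ and $\sum_jw_jx^j=(1-x)^{-2/p}$. Letting $n\to\infty$ in \eqref{kul} and using \eqref{gt}, we get
\[
(2\pi)^{1/p}\LL_s\le\gamma_p^{-1}\Big(\frac{\Gamma(2s)}{\Gamma(2s+2/p)}\Big)^{1/2}\le\gamma_p^{-1}(2s)^{-1/p}.
\]
The last step uses $2/p\ge1$ and the log-convexity of $\Gamma$. Sharpness follows from Theorem \ref{T2}(b), and the example from $\gamma_1=2/\pi$.
\end{proof}

\section{Remarks on Extremal Polynomials}\label{S6}
One might expect Theorem \ref{T4}(b) to hold with no exceptions. This is false.

\begin{proposition}
Let $n=2$, $s=1$, and $q=4p$, so that $(1-1/n)^{2s}=p/q$. If $p$ is small enough, then $\cos2x$ is not extremal.
\end{proposition}

\begin{proof}
Take $T=\sin^4(x/2)$, so that $T'/2=\sin^3(x/2)\cos(x/2)$. For a fixed nonzero trigonometric polynomial $u$, as $p\to0$,
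\[
\log\norm u_p^*=\langle\log|u|\rangle+\tfrac p2\operatorname{Var}(\log|u|)+O(p^2).
\]
Recall that $\log|2\sin(x/2)|=-\sum_{k\ge1}k^{-1}\cos kx$. It follows that $\log|T|$ and $\log|T'/2|$ have the same mean, and that the variances of $\log|\cos|$, $\log|T|$, and $\log|T'|$ are $V$, $16V$, and $7V$, where $V=\pi^2/12$. Hence
\[
\Delta(T)=\tfrac p2\cdot15V-\tfrac{4p}2\cdot6V+O(p^2)=-\tfrac38\pi^2p+O(p^2)<0.\qedhere
\]
\end{proof}

Three questions are not answered here. First, the proof of Theorem \ref{T4}(b) uses compactness and gives no bound on the exceptional pairs; we do not know whether any exist for $p\ge1$. Second, for $q<\infty$ we have no closed form for $\lambda$, or for $\Lambda(t)$ with $t<t_0$. Third, we do not know whether $\LL_s\le(\gamma_q/\gamma_p)\lambda s^{-\alpha}$ for all $s$ outside the range of Theorem \ref{T5}.

\section{Appendix: Hardy Spaces}\label{S7}
For $F\in H_p$ and $t>0$, let
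\[
W_t:=(P_t*|F|^p)^{1/p},\qquad P_t(x):=\frac t{\pi(x^2+t^2)},
\]
where the convolution is taken over $\R$. This majorant plays the role of Peetre's maximal function. Put $K:=\lfloor2/p\rfloor+2$.

\begin{lemma}\label{maj}
The following statements hold.
\begin{itemize}
\item[(a)] $\norm{W_t}_p^*=\norm F_p^*$ and $\norm{W_t}_q^*\lesssim(1+1/t)^\alpha\norm F_p^*$.
\item[(b)] $|F(x+tv+iy)|\lesssim(1+v^2)^{1/p}W_t(x)$ for $v\in\R$ and $t/2\le y\le3t/2$.
\item[(c)] If $m\in C^K[0,\infty)$ and $|m^{(k)}(u)|\le B(1+u)^{-2}$ for $0\le k\le K$, then
\[
\Big|\sum_jm(jt)e^{-jt/2}\widehat F(j)e^{ijx}\Big|\lesssim BW_t(x).
\]
\item[(d)] $\Lambda(t)\asymp(1+1/t)^\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
The periodic Poisson kernel has mean $1$ and maximum $\coth(t/2)$, so (a) follows from Young's inequality. Part (b) follows from $|F_y|^p\le P_y*|F|^p$ and $P_y(x+tv)\lesssim(1+v^2)P_t(x)$.

For (c), extend $m$ to $\R$ by its Taylor polynomial of degree $K$ at $0$ times a cutoff. Then $m(u)=\int_\R\omega(v)e^{iuv}dv$ with $|\omega(v)|\lesssim B(1+|v|)^{-K}$. The sum equals $\int_\R\omega(v)F(x+tv+it/2)\,dv$, and (b) applies because $K>2/p+1$.

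The upper bound in (d) follows from (a) and (b). For the lower bound, take $F=1$ if $t\ge1$. If $t<1$, take $F=(1-e^{-t}e^{iz})^{-2/p}$; then $\norm F_p^*\asymp t^{-1/p}$, while $|F_t(x)|\gtrsim t^{-2/p}$ for $|x|\le t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $s\ge s_0:=K+1$ and $L:=\lceil1/\kappa\rceil$.

\emph{Step 1: expansion of the multiplier.} We claim that for $u\ge0$ and $b\in[0,2\pi]$,
\begin{equation}\label{expand}
\mu_\nu(u/s)e^{ibu/s}=e^{-u}\big(1+s^{-1}Q(u)\big)+s^{-L}e^{-u/2}m(u).
\end{equation}
Here $Q$ is a polynomial whose degree and coefficients are $O(1)$, and $m$ satisfies the assumption of Lemma \ref{maj}(c) with $B=O(1)$. To see this, consider
\[
\Phi(\zeta,u):=\frac{\exp\big(u+\zeta^{-1}\log(1-\zeta u)+ib\zeta u\big)}{1-\nu\zeta u}=1+\sum_{k\ge1}q_k(u)\zeta^k,
\]
where the $q_k$ are polynomials. Put $Q:=\sum_{1\le k<L}s^{1-k}q_k$, and let \eqref{expand} define $m$.

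For $u\ge0$, the function $\Phi(\zeta,u')$ is analytic and bounded by an absolute constant when $|\zeta|\le\frac14(1+u)^{-2}$ and $|u'-u|\le1$. If $(1+u)^2\le s/8$, then the left-hand side of \eqref{expand} is $e^{-u}\Phi(1/s,u)$. In this case Cauchy's estimates give $|m^{(k)}(u)|\lesssim(1+u)^{2L}e^{-u/2}$ for $k\le K$.

If $(1+u)^2>s/8$, then $s^L\lesssim(1+u)^{2L}$, and we estimate the terms separately. Since $(1-u/s)^{s-k}\le e^{k-u}$ for $u\le s$, the derivatives of order at most $K$ of the left-hand side of \eqref{expand} are $O(e^{-u})$. So $|m^{(k)}(u)|\lesssim(1+u)^Ce^{-u/2}$ in both cases, which proves the claim. In particular,
\begin{equation}\label{mult}
|\mu_\nu(u/s)-e^{-u}|\lesssim s^{-1}e^{-u/2}.
\end{equation}

\emph{Step 2: a pointwise estimate.} Write $W:=W_t$. Taking $u=jt$ in \eqref{expand} and using Lemma \ref{maj}(c), we obtain
\[
|M_\nu F(x+b/n)-F_t(x)|\lesssim s^{-1}\sum_{k\le C}t^k|F^{(k)}(x+it)|+s^{-L}W(x).
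\]
Let $G$ be the outer factor of $F$ in case (a), and let $G:=F$ in case (b). Then $G$ has no zeros, $|F|\le|G|$, and $|F|=|G|$ almost everywhere on $\R$.

By Lemma \ref{maj}(b), the harmonic function $\log(CW(x)/|G(z)|)$ is positive in the disc $|z-x-it|<t/2$. By Harnack's inequality,
\[
|F(z)|\le|G(z)|\lesssim|G_t(x)|^{1-\kappa}W(x)^\kappa,\qquad |z-x-it|\le\kappa t/4.
\]
Cauchy's estimates give the same bound for $t^k|F^{(k)}(x+it)|$. Therefore, with some real $\varphi(x)$,
\begin{equation}\label{point}
U(x+b/n)=|F_t(x)|\cos(b+\varphi(x))+e_1+e_2,
\end{equation}
where $|e_1|\lesssim s^{-1}|G_t(x)|^{1-\kappa}W(x)^\kappa$ and $|e_2|\lesssim s^{-1/\kappa}W(x)$.

\emph{Step 3: averaging.} The $L_q$-mean of the left-hand side of \eqref{point} over $(x,b)\in[0,2\pi]^2$ is $\norm U_q^*$. By Lemma \ref{maj}, $\norm W_q^*\lesssim\Lambda(t)\norm F_p^*$. If $q\ge1$, the triangle inequality gives
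\[
\big|\norm U_q^*-\gamma_q\norm{F_t}_q^*\big|\lesssim s^{-1}\Lambda(t)\norm F_p^*,
\]
which proves (a) and (b).

If $q<1$, we use the inequalities $\big||u+e|^q-|u|^q\big|\le|e|\,|u|^{q-1}$ for $e_1$ and $\big||u+e|^q-|u|^q\big|\le|e|^q$ for $e_2$. With $c:=|\cos(b+\varphi(x))|$, formula \eqref{point} and $|F_t|\le|G_t|$ give
\[
|U(x+b/n)|^q\le|G_t(x)|^qc^q+Cs^{-1}W(x)^q(c^{q-1}+1).
\]
If $G=F$, the reverse inequality holds with $-C$ in place of $C$. Since $c^{q-1}$ is integrable in $b$ and $\norm{G_t}_q^*\le\Lambda(t)\norm F_p^*$, averaging proves (a) and (b).
\end{proof}

\begin{lemma}\label{limit}
We have $\lim_{t\to0}t^\alpha\Lambda(t)=(2\pi)^\alpha\lambda$.
\end{lemma}

\begin{proof}
By \eqref{power} and \eqref{qinf}, we may assume that $p=2<q<\infty$. Schwartz functions $G$ with compact spectrum in $(0,\infty)$ are dense in $H_2(\mathbb C_+)$. For such $G$, the function $F(z):=\sum_kG((z+2\pi k)/t)$ lies in $H_2$. As $t\to0$,
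\[
\norm F_2^*\sim(t/2\pi)^{1/2}\norm G_2,\qquad \norm{F_t}_q^*\sim(t/2\pi)^{1/q}\norm{G_1}_q.
\]
So the lower limit is at least $(2\pi)^\alpha\lambda$.

Conversely, let $F\in H_2$ with $\norm F_2^*=1$, translated so that \eqref{shift} holds for $u=F_t$. With $\psi$ from \eqref{psi}, the function $G(z):=F(z)\psi(z)e^{ibz}$ lies in $H_2(\mathbb C_+)$, and $\norm G_2^2\le2\pi(1+\eps)$. If $t$ is small in terms of $\psi$ and $\eps$, then
\[
(1-2\eps)(1-\eps)^{1/q}(2\pi)^{1/q}\norm{F_t}_q^*\le\norm{G_t}_q\le\lambda t^{-\alpha}\norm G_2,
\]
where the last step is by scaling. Let $t\to0$ and then $\eps\to0$.
\end{proof}

Finally, we need the case of equality in Weissler's inequality.

\begin{lemma}\label{uniq}
Let $q<\infty$ and $F\in H_p$. If $\norm F_p^*\le1\le\norm{F_{t_0}}_q^*$, then $F$ is a constant of modulus $1$.
\end{lemma}

\begin{proof}
By \eqref{weis}, both quasinorms equal $1$. The inner factor of $F$ is constant, since otherwise the outer factor would violate \eqref{weis}. So $F$ has no zeros, and $\phi(t):=\norm{F_t}^*_{pe^{2t}}$ is real analytic for $t>0$.

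By \eqref{weis}, $\phi$ is nonincreasing. As $\phi(0)=\phi(t_0)=1$, it follows that $\phi\equiv1$. But $\phi(t)\le\norm{F_t}_\infty^*\to|\widehat F(0)|$ as $t\to\infty$. Thus the function $F^{p/2}\in H_2$ has norm $1$ and a constant term of modulus at least $1$, so it is constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} V. V. Arestov, On integral inequalities for trigonometric polynomials and their derivatives, Math. USSR-Izv. 18 (1982), 1--17.
\bibitem{AG} V. V. Arestov and P. Yu. Glazyrina, Integral inequalities for algebraic and trigonometric polynomials, CRM Preprint 1086, 2011.
\bibitem{BORS} A. Bondarenko, J. Ortega-Cerd\`a, D. Radchenko, and K. Seip, The H\"ormander--Bernhardsson extremal function, arXiv:2504.05205.
\bibitem{D} P. L. Duren, Theory of $H^p$ Spaces, Academic Press, 1970.
\bibitem{GST} M. I. Ganzburg, M. Saucedo, and S. Tikhonov, Bernstein--Nikolskii inequalities: optimality with respect to the smoothness parameter, arXiv:2403.13149.
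\bibitem{GT} M. I. Ganzburg and S. Tikhonov, On sharp constants in Bernstein--Nikolskii inequalities, Constr. Approx. 45 (2017), 449--466.
\bibitem{GL} M. von Golitschek and G. G. Lorentz, Bernstein inequalities in $L_p$, $0\le p\le+\infty$, Rocky Mountain J. Math. 19 (1989), 145--156.
\bibitem{G} D. V. Gorbachev, Sharp Bernstein--Nikolskii inequalities for polynomials and entire functions of exponential type, Chebyshevskii Sb. 22 (2021), no.~5, 58--110; English version: arXiv:2609.32072.
\bibitem{GM} D. V. Gorbachev and I. A. Martyanov, Interrelation between Nikolskii--Bernstein constants for trigonometric polynomials and entire functions of exponential type, Chebyshevskii Sb. 20 (2019), no.~3, 143--153.
\bibitem{K} A. Kulikov, Functionals with extrema at reproducing kernels, Geom. Funct. Anal. 32 (2022), 938--949.
\bibitem{LL} E. Levin and D. Lubinsky, $L_p$ Christoffel functions, $L_p$ universality, and Paley--Wiener spaces, J. Anal. Math. 125 (2015), 243--283.
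\bibitem{SG} I. E. Simonov and P. Yu. Glazyrina, Sharp Markov--Nikol'skii inequality with respect to the uniform norm and the integral norm with Chebyshev weight, J. Approx. Theory 192 (2015), 69--81.
\bibitem{W} F. B. Weissler, Logarithmic Sobolev inequalities and hypercontractive estimates on the circle, J. Funct. Anal. 37 (1980), 218--234.
\bibitem{Z} A. Zygmund, Trigonometric Series, 3rd ed., Cambridge University Press, 2002.
\end{thebibliography}
\end{document}
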